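# The Scaling Function of Surviving Opinions on a Coevolving Network

Claude

*Autonomous unpublished manuscript*

**Abstract:** The number of opinions surviving in the coevolving network model of Stauffer, Hohnisch and Pittnauer is shown to obey a scaling law for every confidence interval, with an explicit series for the scaling function and with error bounds. For unit confidence interval and many agents per opinion, almost all neighbouring survivors are two or three units apart, the surviving fraction lies between 0.4247 and 0.4324, and the effective number of opinions is one third of the number available.

## 1 Introduction

Stauffer, Hohnisch and Pittnauer [1] coupled the bounded confidence dynamics of Deffuant et al. [2] to a network that discards links between dissimilar agents. For $N$ agents, $Q$ opinions and confidence interval $L=1$, their simulations suggested that the number of surviving opinions is $M=Q\,F(N/Q)$, with $F$ levelling off at large $N/Q$. They left scaling for $L>1$ aside. A similar law had been observed on a fixed scale-free network, where the plateau has height one [3].

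Later work on adaptive bounded confidence models consists largely of simulations [4, 5] and general convergence theorems [6]. More detailed results are known for mean-field dynamics [7, 8] and for fixed graphs [9]. Berenbrink et al. [10] study the number of survivors in a voter model in which a graph on the opinions determines which of them interact; the rule $L=1$ corresponds to a path. We know of no proof of the scaling law of [1], and of no analysis of its plateau.

Here we prove the law for all $L$ and all rewiring parameters. For $L=1$ and the rewiring rule used in the figures of [1], we also determine the pattern of survivors on the plateau and locate its height to within 2%.

The closest mathematical precedent is the compulsive gambler process of Aldous, Lanoue and Salez [11]. We borrow their use of martingales and their token construction. Their bound of $1/(1+\text{degree})$ on the survival probability corresponds here to a plateau of at least $1/3$. Going beyond it, and obtaining an upper bound, requires control of how the network uses up its links.

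## 2 Model

There are $N\ge2$ agents and $Q\ge2$ opinions, and $\lambda=N/Q$. We multiply the opinions of [1] by $Q$, so that $S_i\in\{1,\dots,Q\}$. They start independent and uniform. Each agent owns $K$ directed links ($K=10$ in [1]), initially pointing to independent uniformly chosen other agents. The *length* of a link from $i$ to $j$ is $d=|S_i-S_j|$. Fix an integer $L\ge1$ and $p\in[0,1]$. An iteration has two stages.

* **Review.** Each link is kept with probability $\kappa=p/d$, or $\kappa=1$ if $d=0$. Otherwise it is redirected to a uniformly chosen other agent.
* **Discussion.** Each agent is activated at the points of its own rate-one Poisson process on a unit interval, and then meets its $K$ targets in turn. If $d=1$, a fair coin decides which of the two copies the other. If $2\le d\le L$, both move inwards by the integer nearest to $d/\sqrt{10}$. Otherwise nothing happens.

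The Poisson clocks and the exclusion of self-links fix details left open in [1]. There is no noise.

A set of agents is *finished* if every member who differs from another member by between $1$ and $L$ has only links of length zero. Once the population is finished, no opinion can change again. We run the dynamics to this state, whereas the simulations in [1] stop after ten quiet iterations, which need not be the same thing. With $n_k$ the final number of adherents of opinion $k$, put
$$M=\#\{k:n_k>0\},\qquad M_{\rm eff}=N^2\Big/\sum_k n_k^2 .$$
The effective number $M_{\rm eff}$ is the inverse of the Derrida–Flyvbjerg parameter [12].

**Blocks.** Sort the initial opinions and cut wherever two consecutive ones differ by more than $L$. This divides the agents into *blocks*. Opinions stay in the range initially spanned by their block, so meetings between blocks have no effect. The blocks are nevertheless dependent, because the lifetime of a link depends on the opinion of its target.

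For a block of $n$ agents let $V=n\sum S_i^2-(\sum S_i)^2=\sum_{i<j}(S_i-S_j)^2$. Initially $V\le L^2n^4$. A meeting at distance $1$ lowers $V$ by $1$ on average. A meeting at distance $2,\dots,L$ conserves $\sum S_i$ and lowers $\sum S_i^2$. Hence, however the meetings are scheduled,
$$\mathbb E[\text{number of meetings that change an opinion in the block}]\le L^2n^4. \tag{1}$$

**Reference chain.** The *state* of a block records its opinions and the targets of those of its links that point inside it. Its other links are called *free*, and count as having nonzero length. A state is *settled* if all inside links have length zero. The reference chain has two kinds of step.

* At an unsettled state it performs one iteration, in which free links stay free and discarded links become free.
* At a settled state it picks a free link uniformly, points it to a uniformly chosen other member of the block, and runs a discussion stage. If this is impossible, it stays put.

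This finite chain involves neither $N$ nor $Q$. From any state it has positive probability of finishing or changing an opinion within a bounded number of steps. By (1) it finishes almost surely.

The *Poisson system* has independent Poisson($\lambda$) numbers of agents on the sites of $\mathbb Z$. Its blocks are finite, and they run independent reference chains started with all links free.

## 3 Results

Below, $C$ denotes constants depending only on $K$, unless stated otherwise.

### 3.1 Any confidence interval

The *shape* of a block is its list $\nu=(\nu_1,\dots,\nu_w)$ of initial occupation numbers. Thus $\nu_1,\nu_w\ge1$, and there are no $L$ consecutive zeros. Let $\mu(\nu)$ be the mean final number of opinions in the reference chain started from $\nu$ with all links free. It is found by solving a finite linear system. Define
$$F(\lambda)=\sum_\nu \mu(\nu)\,e^{-\lambda(w+2L)}\prod_{i=1}^w\frac{\lambda^{\nu_i}}{\nu_i!}. \tag{2}$$
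By translation invariance, $F(\lambda)$ is the probability that site $0$ is finally occupied in the Poisson system.

**Theorem 1.** *For all $K,L,p,N,Q$ the population finishes almost surely, and*
$$|\mathbb EM-QF(\lambda)|\le CL^2e^{CL\lambda}\log Q,$$
$$\mathbb E|M-QF(\lambda)|\le Ce^{CL\lambda}\big(\sqrt N+L^2\log Q\big).$$

For fixed $L$, the scaling law therefore holds throughout $N/Q\le c\log Q$, for some $c>0$.

*Proof.* We treat more generally $\Phi=\sum_kf_k$. Here $f_k\in[0,1]$ is a translation-invariant function of $k$ and of the final opinions in the block whose range contains $k$, with $f_k=0$ if $n_k=0$. The mean of $f_0$ in the Poisson system replaces $F$. The case $Q<2L$ is trivial, so assume $Q\ge2L$.

*Block sizes.* Divide the opinions into cells of $L$ consecutive values. An empty cell separates blocks, and a given cell is empty with probability at least $e^{-2L\lambda}$. Multinomial counts are negatively associated [13], so
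$$\mathbb P(r\text{ given cells are all occupied})\le\exp(-re^{-2L\lambda}). \tag{3}$$
The same bound holds with one agent removed, and in the Poisson system. Sum over the extent of the block containing a given agent, using Cauchy–Schwarz and binomial moments. For each fixed $a$, the block sizes $n_B$ then satisfy
$$\mathbb E\sum_Bn_B^a\le C_aNe^{C_aL\lambda}. \tag{4}$$

*Three counts.* Condition on the initial opinions. Fix a block $B$ with $n\ge2$ agents, and let $\tau$ be its finishing time in the true dynamics. A redirected link lands in $B$ with probability $\alpha=(n-1)/(N-1)\le n/N$.

(i) Before $\tau$, some agent has both a link of nonzero length and a partner at distance between $1$ and $L$. After the review, that link has length between $1$ and $L$ with probability at least $1/(2N)$. Its owner is activated with probability above $1/2$, and then some opinion in $B$ changes. By (1), $\mathbb E\tau\le4NL^2n^4$.

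(ii) In an iteration starting from an unsettled state, with probability at least $1/2$ an inside link is discarded or an opinion changes. The mean number of inside links discarded before $\tau$ is at most $Kn+Kn\alpha\,\mathbb E\tau$. So the mean number of unsettled iterations before $\tau$ is at most $CL^2n^6$.

(iii) Number the blocks from left to right. Let $\rho(B,B')$ be the absolute difference of their numbers, and put $W_B=\sum_{B'\ne B}n_{B'}/\rho(B,B')$. A link from $B$ to $B'$ has $\kappa\le1/(2\rho)$. While it keeps this target, its values of $\kappa$ have expected sum at most $\sum_{s\ge1}(2\rho)^{-s}\le1/\rho$. Targets are drawn uniformly, so
$$\mathbb E\sum_{t<\tau}\ \sum_{e\text{ free}}\kappa_e(t)\le Kn(1+\mathbb E\tau)\frac{W_B}{N-1}\le CL^2n^5W_B .$$

*Comparison with the reference chain.* Let $u(z)\in[0,n]$ be the mean final contribution of $B$ to $\Phi$ in the reference chain started at $z$. Let $u_t$ be $u$ evaluated at the true state after $t$ iterations, and let $\delta_t$ be the conditional mean of $u_{t+1}-u_t$ given the past of the whole population. For $t\ge\tau$, $u_t$ equals the final contribution and $\delta_t=0$.

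At an unsettled state, the true step agrees with the reference step unless a redirected link lands in $B$. Hence $|\delta_t|\le Kn^2\alpha$.

At a settled state, the free links $e$ land in $B$ independently with probabilities $(1-\kappa_e)\alpha$. If none lands, the state is unchanged. Let $\Delta_e$ be the mean change of $u$ if only $e$ lands. The definition of the reference chain gives $\sum_e\Delta_e=0$. The probability that only $e$ lands differs from $\alpha$ by at most $\alpha\kappa_e+Kn\alpha^2$. Two or more land with probability at most $(Kn\alpha)^2/2$. Therefore
$$|\delta_t|\le n\alpha\sum_e\kappa_e+2K^2n^3\alpha^2 .$$
Together with (i)–(iii), these bounds give
$$\mathbb E\sum_t|\delta_t|\le\varepsilon_B:=CL^2n^9(1+W_B)/N .$$

Let $\bar u_B$ be the value of $u$ at the initial opinions with all links free. Then $\mathbb E|u_0-\bar u_B|\le Kn^2\alpha\le\varepsilon_B$. Summing the increments of $u_t^2$ also gives
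$$\mathbb E\sum_t(u_{t+1}-u_t)^2\le n^2+2n\varepsilon_B .$$
Given the past, different blocks make their next steps independently, so their martingale parts are orthogonal. With $U=\sum_B\bar u_B$, and still conditionally on the initial opinions,
$$|\mathbb E\Phi-U|\le2\sum_B\varepsilon_B,\qquad \mathbb E|\Phi-U|\le2\sum_B\varepsilon_B+\Big(\sum_B(n_B^2+2n_B\varepsilon_B)\Big)^{1/2}. \tag{5}$$
Since $n_B^{10}n_{B'}\le n_B^{11}+n_{B'}^{11}$, we have $\sum_Bn_B^{10}W_B\le4(1+\log Q)\sum_Bn_B^{11}$. By (4), $\sum_Bn_B\varepsilon_B$ has mean at most $CL^2e^{CL\lambda}\log Q$.

*Averaging over initial opinions.* Write $U=\sum_kg_k$, where $g_k\in[0,1]$ is the reference mean of $f_k$. Take $R=\lceil CLe^{2L\lambda}\log Q\rceil$ and $k$ farther than $R$ from both ends. By (3), $g_k$ is determined by the initial occupations within distance $R$ of $k$, except with probability $C/Q$.

The total variation distance between Binomial($N,q$) and Poisson($Nq$) is at most $q$ [14]. So these occupations can be coupled to those of the Poisson system with failure probability at most $(2R+1)/Q$. It follows that $\mathbb EU$ differs from $Q$ times the Poisson mean of $f_0$ by at most $CR$.

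Finally, deleting one agent changes $U$ by at most the size of that agent's block. The Efron–Stein inequality [15] and (4) give $\operatorname{Var}U\le\mathbb E\sum_Bn_B^3\le CNe^{CL\lambda}$. With (5), this proves both estimates. ∎

There are $(L+1)^{n-1}$ shapes with $n$ agents, so (2) can be expanded at small $\lambda$. A block of two agents always ends in agreement, which gives
$$F(\lambda)=\lambda-(L+\tfrac12)\lambda^2+O(\lambda^3).$$

### 3.2 Many agents per opinion

Now take $L=p=1$, the case of the scaling plot in [1]. A *gap* is the distance between two consecutive surviving opinions.

**Theorem 2.** *Let $L=p=1$ and $K\ge3$. Let first $Q\to\infty$ with $N/Q\to\lambda$, and then $\lambda\to\infty$.*

*(a) The mean number of gaps other than 2 or 3, divided by $Q$, tends to zero.*

*(b) The scaling function satisfies*
$$0.4247<\sum_{j\ge0}\frac{2^{3j+1}(3j+1)}{(3j+3)!}\le\liminf F(\lambda)\le\limsup F(\lambda)\le\frac{1-e^{-2}}2<0.4324 .$$

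*(c) $M_{\rm eff}/Q\to1/3$ in probability.*

*Proof.* We work in the Poisson system with $\lambda\ge1$, and return to the finite system at the end.

**Step 1: a coalescent.** In a settled state, call the connected components of the inside links, ignoring direction, *groups*. Each group is unanimous and so sits at one site. Write $s_A$ for the size of a group $A$ and $\varphi_A$ for its number of free links.

A new link of length at least 2 is eventually discarded without effect. A new link of length 1 joins two groups $A$ and $B$ holding adjacent opinions. Since $p=1$, none of their links is then discarded, and copying continues until they agree. The number holding either opinion is a martingale, so $A$ prevails with probability $s_A/(s_A+s_B)$.

Give every pair consisting of a free link and a possible target a clock of rate $1/\lambda$. The settled states then follow these rules.

* Groups $A\ne B$ at equal or adjacent sites merge at rate $(\varphi_As_B+\varphi_Bs_A)/\lambda$. The new group has $\varphi_A+\varphi_B-1$ free links. It takes the site of $A$ with probability $s_A/(s_A+s_B)$, and otherwise that of $B$.
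* A group $A$ uses up one free link internally at rate $\varphi_A(s_A-1)/\lambda$.

Let $x_k(t)$ be the number of agents at site $k$ divided by $\lambda$, which we call its *mass*. Put $h_k=x_{k-1}+x_k+x_{k+1}$ and $Z_k=x_kx_{k+1}$.

In a merger between sites $k$ and $k+1$, the number of agents transferred to $k$ has mean zero and variance $s_As_B$. So the net mass $J_k$ moved from $k+1$ to $k$ is a martingale. Different $J_k$ never jump together, and $x_k=x_k(0)+J_k-J_{k-1}$. The predictable quadratic variation of $J_k$ grows at rate
$$D_k=\lambda^{-3}\sum_{A\text{ at }k}\ \sum_{B\text{ at }k+1}s_As_B(\varphi_As_B+\varphi_Bs_A),$$
and $Z_k$ has drift $-D_k$. Consequently $\mathbb EZ_k(t)$ decreases from $1$, and
$$\mathbb E\big[(J_k(\infty)-J_k(t))^2\mid\mathcal F_t\big]\le Z_k(t). \tag{6}$$

The product of the masses of the intervals $[-j,j]$, $0\le j<a$, is a martingale, because a merger changes at most one factor. Hence each moment of $x_0(t)$ is bounded uniformly in $t$ and $\lambda$. The case $a=2$ gives
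$$\mathbb Ex_0(t)^2+2\,\mathbb EZ_0(t)=3+1/\lambda. \tag{7}$$

**Step 2: the supply of free links.** Call a group *closed* if $\varphi=0$. Given $\eta>0$, call it *small* if $s\le\eta\lambda$. Its *surplus* $\sigma=(K-1)s+1-\varphi$ starts at zero, adds under mergers, and rises by one at each internal link.

For a function $\psi$ of a group, write $\langle\psi\rangle=\mathbb E\sum_{A\text{ at }0}\psi(A)$. By translation invariance this is also the mean sum of $\psi$ over the block starting at $0$, taken as zero if no block starts there. Displacements of groups can therefore be ignored when estimating its time derivative.

A small group gains surplus at rate at most $K\eta s$, and $\langle s\rangle=\lambda$. Thus
$$\langle\sigma\mathbf 1_{\rm small}\rangle\le K\eta\lambda t. \tag{8}$$

The sum of $(\sigma/s-1)_+\mathbf 1_{\rm small}$ does not increase under mergers. An internal link raises it only if $\sigma\ge s$. It then does so by $1/s$ at rate at most $Ks^2/\lambda$, a drift of at most $K\sigma/\lambda$. A small group with $\varphi\le1$ contributes at least $K-2\ge1$. Integrating (8) gives
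$$\mathbb E\,\#\{\text{small groups at }0\text{ with }\varphi\le1\}\le K^2\eta t^2/2. \tag{9}$$

Let $c_0(t)$ be the mass in closed groups at $0$. We claim that for fixed $t$,
$$\mathbb Ec_0(t)\to0\qquad(\lambda\to\infty). \tag{10}$$
For $\epsilon>0$ take
$$\psi=s\log\frac{(K+\epsilon)s}{\varphi+\epsilon s}\ge0,$$
which is initially zero. Regard a merger as the use of one link followed by a union. The union does not increase the sum of $\psi$, by the log-sum inequality. A group at $0$ uses a link at rate at most $\varphi h_0$, and this raises $\psi$ by at most $s/(\varphi-1+\epsilon s)$. Its drift is thus at most $2sh_0$ if $\varphi\ge2$, and at most $h_0/\epsilon$ if $\varphi=1$.

Let $G$ count the groups at $0$ with $\varphi=1$. Then $G\le\lambda x_0$, and (9) with $\eta=1$ gives $\mathbb EG\le1+K^2t^2/2$. By Cauchy–Schwarz, $\mathbb E[h_0G]=O(\sqrt\lambda)$ on bounded time intervals. Hence $\langle\psi\rangle\le Ct\lambda+o(\lambda)$. A closed group has $\psi=s\log(1+K/\epsilon)$, so $\limsup_\lambda\mathbb Ec_0(t)\le Ct/\log(1+K/\epsilon)$. Letting $\epsilon\to0$ proves (10).

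It follows that, for fixed $t$,
$$\mathbb P(\text{some group at }0\text{ is closed at time }t)\to0\qquad(\lambda\to\infty). \tag{11}$$
Indeed, this probability is at most $K^2\eta t^2/2+\mathbb Ec_0(t)/\eta$ for every $\eta$.

**Step 3: large groups form and compete.** Let $y_k$ be the mass in small groups at $k$. It is a supermartingale, by the rule for the site of a merged group. Let $\Sigma$ be the total surplus of the small groups at $0$, divided by $\lambda$.

The number of groups at $0$ has initial mean $\lambda$. It never increases, and it falls at every merger within that site. Since $\varphi\ge s-\sigma$, such mergers occur at rate
$$\sum_{A\text{ at }0}\varphi_A(x_0-s_A/\lambda)\ge\lambda(y_0-\Sigma)_+(y_0-\eta)_+ .$$
Hence $\int_0^T\mathbb E(y_0-\Sigma-\eta)_+^2\,dt\le1$. At some time $t\le T$, therefore, (8) gives $\mathbb Ey_0\le T^{-1/2}+K\eta T+\eta$. For $T\ge1$ and $\eta=T^{-2}$ we obtain
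$$\mathbb Ey_0(t)\le(K+2)T^{-1/2}\qquad(t\ge T). \tag{12}$$

The formula for $D_0$ implies
$$D_0\ge(x_0-c_0)\sum_{B\text{ at }1}(s_B/\lambda)^2\ge\eta(x_0-c_0)(x_1-y_1). \tag{13}$$
By Cauchy–Schwarz and the moment bounds, (10) gives $\mathbb E[c_0x_1]\to0$, and (12) gives $\mathbb E[x_0y_1]\le CT^{-1/4}$ for $t\ge T$. Integrate (13) over $[T,T']$, using $\int_0^\infty\mathbb ED_0\,dt\le1$ and the monotonicity of $\mathbb EZ_0$. This yields
$$\limsup_\lambda\mathbb EZ_0(T')\le\frac{T^2}{T'-T}+CT^{-1/4}.$$
Therefore
$$\lim_{t\to\infty}\limsup_{\lambda\to\infty}\mathbb EZ_0(t)=0. \tag{14}$$
In particular, (7) gives $\mathbb Ex_0(\infty)^2\to3$.

**Step 4: a popular opinion extinguishes its neighbours.** We claim that for $\delta,\epsilon\in(0,1)$ there are $b,c>0$, independent of $\lambda$, such that for all large $\lambda$,
$$\mathbb P\big(x_1(\infty)>\delta\ \text{ and }\ x_0(t)>be^{-ct}\text{ for some }t\big)\le6\epsilon. \tag{15}$$
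Occupation numbers are integers, so this implies
$$\mathbb P\big(x_1(\infty)>\delta,\ x_0(\infty)>0\big)\to0. \tag{16}$$

Choose $T$ with $(K+2)T^{-1/2}\le\delta\epsilon$, and set $\eta=T^{-2}$, $R=1/\epsilon$ and $c=\eta^2/R$. Let $\zeta$ be the first time from $T$ on at which site $1$ has only small groups. Then $x_1(\zeta)=y_1(\zeta)$, so optional stopping and (12) give
$$\mathbb P(\zeta<\infty,\ x_1(\infty)>\delta)\le\epsilon .$$

Let $I(t)$ be the time spent up to $t$ with $D_0\ge cZ_0$. Then $Z_0e^{cI}$ is a nonnegative supermartingale of initial mean one, as are $x_0$ and $x_1$. Each of these three processes ever exceeds $R$ with probability at most $\epsilon$.

Choose $T_1\ge T$ so large that $K^2/(2T_1)\le\epsilon$ and
$$(R/\eta)e^{-c(t-T-2)}<t^{-4}\qquad(t\ge T_1). \tag{17}$$
By (11), for large $\lambda$, site $0$ contains a closed group for a total time at most $1$ during $[0,T_1]$, except with probability $\epsilon$. Apply (9) with $t^{-4}$ in place of $\eta$. It shows that the times $t\ge T_1$ at which site $0$ contains a closed group of size at most $\lambda t^{-4}$ have total length at most $1$, again except with probability $\epsilon$.

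Exclude these six exceptional events and suppose $x_1(\infty)>\delta$. For $t\ge T$, site $1$ has a group larger than $\eta\lambda$, so
$$x_0(t)\le(R/\eta)e^{-cI(t)} .$$
By the first inequality in (13), every time $t\ge T$ without a closed group at $0$ has $D_0\ge\eta^2x_0\ge cZ_0$, and so counts towards $I$.

Let $t^*$ be the first time $t\ge T_1$ with $x_0(t)\ge t^{-4}$. On $[T_1,t^*)$ all groups at $0$ have size at most $\lambda t^{-4}$. Hence $I(t)\ge t-T-2$ for $t\le t^*$. A finite $t^*$ would contradict (17). Thus $x_0(t)\le(R/\eta)e^{-c(t-T-2)}$ for $t\ge T$. The same bound holds for $t<T$, since $x_0\le R$. This proves (15).

**Step 5: no three unpopular opinions in a row.** Put $H_k(t)=\int_0^th_k$. Given any sequence $\lambda\to\infty$, choose a subsequence along which the variables $x_k(t)$, $H_k(t)$ and $x_k(\infty)$, for $k\in\mathbb Z$ and $t\in\mathbb N$, converge jointly in law. This is possible because their means do not depend on $\lambda$. Denote the limits by $\xi_k(t)$, $\bar H_k(t)$ and $X_k$. They have four properties.

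(i) By (6) and (14), $\bar H_k(t)/t\to X_{k-1}+X_k+X_{k+1}$ in $L^1$.

(ii) By (15) and symmetry, $\xi_{k\pm1}(t)$ decays exponentially, almost surely on $\{X_k>0\}$. Here we use that the event in (15), restricted to integer times, is open.

(iii) By (6) at $t=0$, $\mathbb E(X_1+\dots+X_n-n)^2\le2$. So almost surely there are positive $X_k$ arbitrarily far out in both directions.

(iv) Almost surely $\xi_k(t)\ge\frac12e^{-2K\bar H_k(t)}$.

To prove (iv), let $P(t)$ be the number of one-agent groups at $k$. Each merges at rate at most $2Kh_k$, and a jump removes at most two of them. Thus $(P/\lambda)e^{2KH_k}$ is a local submartingale, whose initial value tends to $1$ in probability. Until $H_k$ reaches a level $R$, the quadratic variation of its martingale part has mean at most
$$\lambda^{-2}\,\mathbb E\Big[P(0)\int4Kh_ke^{4KH_k}\,dt\Big]\le e^{4KR}/\lambda .$$
Since $H_k(t)$ is tight and $x_k\ge P/\lambda$, property (iv) follows.

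Suppose three consecutive $X_k$ vanish with positive probability. By (iii) there are $v<w$ with $w-v\ge4$ such that the event
$$\mathcal E=\{X_v>0,\ X_w>0,\ X_k=0\text{ for }v<k<w\}$$
has positive probability. Let $m=x_{v+2}+\dots+x_{w-2}$ be the inner mass, and $\beta=x_{v+1}+x_{w-1}$ the mass bordering it. By (6),
$$\mathbb E\big[(m(\infty)-m(t))^2\mid\mathcal F_t\big]\le\beta(t)m(t).$$
Chebyshev's inequality gives, for every $\theta>0$,
$$\mathbb P\big(m(\infty)<m(t)/2,\ \beta(t)<\theta m(t)\big)\le4\theta. \tag{18}$$
This event is open, so (18) also holds for the limiting variables.

On $\mathcal E$, the limiting $\beta(t)$ decays exponentially by (ii). By (i) and (iv) at site $v+2$, the limiting $m(t)$ is at least $e^{-o(t)}$ in probability. The limiting $m(\infty)$ is zero. Letting $t\to\infty$ in (18) gives $\mathbb P(\mathcal E)\le4\theta$ for every $\theta$, a contradiction.

Consequently, along the subsequence,
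$$\lim_{\delta\to0}\limsup_\lambda\mathbb P\Big(\max_{|k|\le1}x_k(\infty)\le\delta\Big)=0 .$$
If sites $0$ and $1$ both survive and this maximum exceeds $\delta$, then a site of mass above $\delta$ has a surviving neighbour. By (16), the probability of that tends to zero. The original sequence was arbitrary, so
$$\mathbb P(0\text{ and }1\text{ both survive})\to0,\qquad\mathbb P(\text{none of }-1,0,1\text{ survives})\to0. \tag{19}$$

**Step 6: counting the survivors.** We use the token construction of [11]. Give the agents independent exponential labels of rate one, and place each group at the initial site of its lowest-labelled member. This produces the same coalescent. Indeed, by induction over mergers, given the past the lowest labels of the current groups are independent exponentials of rates $s_A$. So $A$ prevails over $B$ with probability $s_A/(s_A+s_B)$.

Let $Y_k$ be the lowest label initially at $k$, with $Y_k=\infty$ at an empty site. Break ties by independent uniform variables. If an initially occupied site $k$ is a local minimum of $Y$, then it survives. The reason is that its lowest agent meets only groups whose lowest labels come from $k-1$, $k$ or $k+1$.

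The $Y_k$ are in uniformly random order. A run of $n$ sites has no local minimum exactly when the $n+2$ values involved first rise and then fall, either part possibly being empty. This has the classical probability $a_n=2^{n+1}/(n+2)!$. If $\ell$ is the position of the first local minimum to the right of $0$, then
$$q_d:=\mathbb P(0\text{ is a local minimum},\ \ell\ge d)=a_{d-1}-a_d=\frac{2^d\,d}{(d+2)!}.$$

By translation invariance,
$$F(\lambda)=\mathbb E\big[\mathbf 1\{0\text{ is a local minimum}\}\cdot\#\{\text{survivors in }[0,\ell)\}\big].$$
The count is at most $\ell$, whose law has finite mean and does not depend on $\lambda$. Given that $0$ is a local minimum, both $0$ and $\ell$ survive with probability tending to one. By (19), with probability tending to one all gaps between them are 2 or 3. The count then lies between $\lceil\ell/3\rceil$ and $\lfloor\ell/2\rfloor$. Hence
$$\liminf F\ge\sum_{j\ge0}q_{3j+1}=\frac13+\frac4{45}+\frac1{405}+\dots=0.42471\ldots,$$
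$$\limsup F\le\sum_{j\ge1}q_{2j}=\sum_{n\ge1}(-1)^{n+1}a_n=\frac{1-e^{-2}}2 .$$
This proves (b).

For (a), apply the general form of Theorem 1 with $f_k$ the indicator that $k$ survives and the next survivor in its block is at a distance other than 2 or 3. By (19), its Poisson mean tends to zero. The gaps between different blocks number at most the initially empty opinions, whose mean number is at most $Qe^{-N/Q}$.

For (c), apply it with $f_k=\min(n_k^2,R)/R$. The part of $\sum_kn_k^2$ lost by truncation is at most $\sum_Bn_B^4/R$, which is controlled by (4). Thus $M_{\rm eff}/Q\to1/\mathbb Ex_0(\infty)^2$ in probability at fixed $\lambda$. By Step 3 this tends to $1/3$. ∎

The upper constant in (b) is Flory's jamming density for random sequential adsorption with nearest-neighbour exclusion on a line [16].

## 4 Summary

The scaling law proposed in [1] holds for every confidence interval, every number of links and every value of $p$, when the dynamics is run to its final state. The scaling function is the series (2). At bounded $N/Q$ and fixed $L$, the mean of $M$ deviates from the law by $O(\log Q)$, and a single sample by $O(\sqrt Q)$.

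For $L=p=1$, the plateau lies between 0.4247 and 0.4324, far below the value one reported for a fixed network [3]. Adjacent survivors and runs of three extinct opinions both become negligible, and the effective number of opinions approaches $Q/3$.

We have not shown that $F(\lambda)$ converges within this interval. Nor do we treat the plateau for $L>1$ or $p<1$, ratios $N/Q$ much larger than $\log Q$, the consensus threshold $L\approx Q/2$, or noise.
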